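\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[french,english]{babel}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\Vt}{\widetilde{\mathcal V}}
\newcommand{\Gb}{\overline{\Gamma}}
\newcommand{\Per}{\mathcal{P}er}
\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem*{thme}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
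\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{The Petersson product of modular symbols\\ as a mean over Farey triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bernardi and Perrin-Riou on the algebraic Petersson product of modular symbols. Up to a factor depending only on the index of the group, the product is the mean value of a function on Farey triangles. An elementary lemma shows that this mean is invariant under $\GL_2^+(\QQ)$. Independence of the Farey symbol, symmetry and the Hecke adjunction formula follow algebraically, for arbitrary coefficients. The comparison with the complex Petersson product is Stokes' formula on a triangle.
\end{abstract}
\selectlanguage{french}
\begin{abstract}
On donne une preuve courte du th\'eor\`eme de Bernardi et Perrin-Riou sur le produit de Petersson alg\'ebrique, en l'\'ecrivant comme une moyenne sur les triangles de Farey. L'ind\'ependance du symbole de Farey, la sym\'etrie et la formule d'adjonction de Hecke s'en d\'eduisent alg\'ebriquement.
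\end{abstract}
\selectlanguage{english}

This note gives a new proof of the main theorem of Bernardi and Perrin-Riou \cite{BPR}, which expresses the Petersson product as a finite sum over the sides of a fundamental polygon. Such sums go back to Eichler \cite{Eichler} and Shimura \cite{Shimura}. Haberland \cite{Haberland} wrote one in terms of period polynomials for $\SL_2(\ZZ)$, and Cohen \cite{Cohen} and Pa\c{s}ol and Popa \cite{PP} extended his formula to subgroups of finite index.

Here is the statement; the notation is recalled in the text. The group $\Gamma$ has finite index in $\SL_2(\ZZ)$, and $V_k$ is the space of rational homogeneous polynomials in two variables of degree $k-2\ge0$.

\begin{thme}[Bernardi--Perrin-Riou]
Let $\cF$ be an extended Farey symbol for $\Gamma$. The bilinear form on $\Hom_\Gamma(\Xi_0,V_k)\times\Hom_\Gamma(\Delta_0,V_k)$ given by
\[
\{\Phi_1,\Phi_2\}_\Gamma=\frac12\sum_{a\in\Vt}
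\bigl\langle\Phi_1([\pi_\infty(0),\gamma_a\pi_\infty(0)]),\Phi_2(a)\bigr\rangle
\]
factors through a bilinear form on $H^1(\Gamma,V_k)\times\Hom_\Gamma(\Delta_0,V_k)$. Moreover:
\begin{enumerate}
\item It is independent of $\cF$.
\item On $\Hom_\Gamma(\Delta_0,V_k)$ it satisfies $\{\Phi_2,\Phi_1\}_\Gamma=(-1)^{k-1}\{\Phi_1,\Phi_2\}_\Gamma$.
\item Let $\Gamma_1$, $\Gamma_2$ both contain $-1$ or both omit it, and let $\alpha$ be an integral matrix of positive determinant. For $\Phi_1$ in $\Hom_{\Gamma_1}(\Delta_0,V_k)$ or in $H^1(\Gamma_1,V_k)$, and $\Phi_2$ in $\Hom_{\Gamma_2}(\Delta_0,V_k)$,
\[
\{\Phi_1|[\Gamma_1\alpha\Gamma_2],\Phi_2\}_{\Gamma_2}=\{\Phi_1,\Phi_2|[\Gamma_2\alpha^*\Gamma_1]\}_{\Gamma_1}.
\]
\item For a modular form $F$ and a cusp form $G$ of weight $k$ for $\Gamma$,
\[
\{\Per(F),\overline{\Per(G)}\}_\Gamma=-(2i)^{k-1}\langle F,G\rangle_\Gamma,
\qquad \{\Per(F),\Per(G)\}_\Gamma=0 .
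\]
\end{enumerate}
\end{thme}

The condition on $-1$ in (3) is implicit in \cite{BPR}, where Farey symbols are attached to subgroups of $\PSL_2(\ZZ)$. Without it a factor $2$ appears, and Proposition~\ref{hecke} covers all cases.

In the first part we study antisymmetric functions $\lambda$ of two cusps whose sum around a triangle is $\Gamma$-invariant, and the mean $m(\lambda)$ of this sum over Farey triangles. In the second part we prove the following formula and read the theorem off from it.

\begin{thme}
Let $c$ be a $1$-cocycle of $\Gamma$ and $\Phi$ a $\Gamma$-invariant modular symbol. There are antisymmetric functions $\lambda$ with $\lambda(r,s)-\lambda(\gamma r,\gamma s)=\langle c(\gamma),\Phi(r,s)\rangle$ for all $\gamma\in\Gamma$, and for any of them
\[
\{c,\Phi\}_\Gamma=\tfrac13\,[\PSL_2(\ZZ):\Gb]\;m(\lambda).
\]
\end{thme}

In \cite{BPR}, property (1) is deduced from (4) through the Eichler--Shimura isomorphism, and the authors report that they could not find an algebraic proof. Their proof of (3) rests on (1) and on an algorithm that builds a Farey symbol for a subgroup. For period polynomials, an algebraic proof of Hecke equivariance is the subject of a separate paper by Pa\c{s}ol and Popa \cite{PP2}. One can also argue by Poincar\'e duality. This requires identifying modular symbols with compactly supported cohomology \cite{AS}, matching the sum with the cup product, and comparing with Hecke correspondences and with de Rham cohomology. The proof below uses none of this. It rests on one combinatorial statement, Lemma~\ref{key}, and it proves (1) algebraically for any coefficient module.

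Several ingredients are borrowed. Lemma~\ref{key} is a concrete form of the classical fact that the second cohomology of a modular curve relative to its cusps is a line (compare \cite[\S1]{BC}), and one of its steps amounts to Manin's presentation of modular symbols \cite{Manin}. Evaluating invariant cocycles on ideal triangulations is familiar in hyperbolic geometry; see for instance \cite{NY}. Our potentials are a symmetric variant of functions on the infinitesimal cusps of Stevens \cite{Stevens}. The Stokes argument is that of Eichler and Shimura, applied to an ideal polygon as in \cite{PP}. The coset count in \S\ref{sec:hecke} is the usual one for the Petersson product \cite[\S5.5]{DS}.

\tableofcontents

\section{Modular symbols and cochains on the cusps}

\subsection{Symbols, cocycles and potentials}

Throughout, $\Gamma$ has finite index in $\SL_2(\ZZ)$, $\Gb$ is its image in $\PSL_2(\ZZ)$, and $n(\Gamma)=[\PSL_2(\ZZ):\Gb]$. The quotient $\Gamma\backslash\cH$ of the upper half-plane has hyperbolic area $\pi n(\Gamma)/3$. A \emph{cusp} is a point of $\PP^1(\QQ)$.

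Let $V$ be a vector space over $K=\QQ$ or $\CC$, with a right action of $\GL_2^+(\QQ)$ and a bilinear form such that
\[
\langle v|\alpha,w\rangle=\langle v,w|\alpha^*\rangle,\qquad \alpha^*=\det(\alpha)\,\alpha^{-1}.
\]
In particular the form is $\SL_2(\QQ)$-invariant. The main example is $V_k=\QQ[x,y]_{k-2}$, with $(P|\alpha)(x,y)=P((x,y)\alpha^*)$ and the $(-1)^k$-symmetric form determined by
\[
\langle(zx+y)^{k-2},(z'x+y)^{k-2}\rangle=(z-z')^{k-2}.
\]
Matrices act on $V$-valued functions by $(f|\alpha)(p)=f(\alpha p)|\alpha$. A \emph{cocycle} is a map $c\colon\Gamma\to V$ with $c(\gamma\delta)=c(\gamma)|\delta+c(\delta)$.

Let $\Delta_0$ be the group of divisors of degree $0$ on $\PP^1(\QQ)$. A \emph{modular symbol} is an element $\Phi$ of $\Hom_\Gamma(\Delta_0,V)$, and we write $\Phi(r,s)=\Phi(\{s\}-\{r\})$. Let $\Xi_0$ be the group of divisors of degree $0$ on the set of ordered pairs $(r,s)$ of distinct cusps, which are written $\pi_r(s)$. Put $[Z,Z']=\{Z'\}-\{Z\}$. An element $\Phi_1$ of $\Hom_\Gamma(\Xi_0,V)$ has the associated cocycle
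\[
c(\gamma)=\Phi_1([\pi_\infty(0),\gamma^{-1}\pi_\infty(0)]).
\]
Modular symbols are viewed in $\Hom_\Gamma(\Xi_0,V)$ through $\pi_r(s)\mapsto r$. For them $c(\gamma)=\Phi_1(\infty,\gamma^{-1}\infty)$.

\begin{defn}
A \emph{potential} of a cocycle $c$ is a $V$-valued function $f$ on unordered pairs of distinct cusps such that $f-f|\gamma$ is the constant $c(\gamma)$ for all $\gamma\in\Gamma$.
\end{defn}

For example, the cocycle of a modular symbol $\Phi_1$ has the potential
\begin{equation}\label{midpoint}
f(r,s)=\tfrac12\bigl(\Phi_1(o,r)+\Phi_1(o,s)\bigr)
\end{equation}
with $o=\infty$. Another choice of the cusp $o$ changes $f$ by a constant.

\begin{lem}\label{potential}
Every cocycle has a potential.
\end{lem}

\begin{proof}
Only $\pm1$ in $\SL_2(\ZZ)$ fix two distinct cusps, so pairs have finite stabilizers. Choose one pair in each $\Gamma$-orbit. Let $f(p)$ be the average of $c(\gamma)$ over the $\gamma\in\Gamma$ that carry the pair $p$ to the chosen one. For $\delta\in\Gamma$, the value $(f|\delta)(p)$ is the average of $c(\gamma)|\delta=c(\gamma\delta)-c(\delta)$ over the $\gamma$ such that $\gamma\delta$ carries $p$ to the chosen pair. Hence $f|\delta=f-c(\delta)$.
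\end{proof}

\subsection{The mean of a periodic cochain}

A \emph{cochain} is an antisymmetric function $\lambda\colon\PP^1(\QQ)^2\to K$. For a cochain $\lambda$ and a function $u\colon\PP^1(\QQ)\to K$, put
\[
d\lambda(r,s,t)=\lambda(r,s)+\lambda(s,t)+\lambda(t,r),\qquad du(r,s)=u(s)-u(r).
\]
We call $\lambda$ \emph{$\Gamma$-periodic} if $d\lambda$ is $\Gamma$-invariant, and \emph{periodic} if this holds for some $\Gamma$.

The basic example comes from the order on $\QQ\cup\{\infty\}$, with $\infty$ largest. Let $\varepsilon$ be the cochain with $\varepsilon(r,s)=1$ for $r<s$. For distinct cusps, $d\varepsilon(r,s,t)=\pm1$ is the orientation of the triangle $(r,s,t)$. So $d\varepsilon$ is invariant under $\GL_2^+(\QQ)$.

The matrices $\sigma=\smat{0&-1\\1&0}$ and $\tau=\smat{0&-1\\1&-1}$ generate $\PSL_2(\ZZ)$. The first reverses the edge $e=(\infty,0)$. The second rotates the triangle $\cT=(\infty,0,1)$, whose sides are $e$, $\tau e$, $\tau^2e$. The \emph{Farey triangles} are the $\xi\cT$ with $\xi\in\PSL_2(\ZZ)$, and each oriented \emph{Farey edge} is $\xi e$ for a unique $\xi$.

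\begin{defn}
The \emph{mean} of a $\Gamma$-periodic cochain $\lambda$ is
\[
m(\lambda)=\frac1{n(\Gamma)}\sum_{\xi\in\Gb\backslash\PSL_2(\ZZ)}d\lambda(\xi\cT).
\]
\end{defn}

Shrinking $\Gamma$ does not change the mean, so $m$ is a linear form on the space of periodic cochains. Clearly $m(\varepsilon)=1$. If a cochain $\beta$ is itself $\Gamma$-invariant, then $m(\beta)=0$. Indeed $n(\Gamma)m(\beta)=3\sum_\xi\beta(\xi e)$, and the substitution $\xi\mapsto\xi\sigma$ changes the sign of this sum.

\begin{lem}\label{key}
Every $\Gamma$-periodic cochain can be written
\[
\lambda=m(\lambda)\,\varepsilon+\beta+du,
\]
where $\beta$ is a $\Gamma$-invariant cochain and $u$ is a function on the cusps.
\end{lem}

\begin{proof}
Subtracting $m(\lambda)\varepsilon$, we may assume that the function $h(\xi)=d\lambda(\xi\cT)$ has sum zero on the finite set $\Gb\backslash\PSL_2(\ZZ)$. Then there are functions $\varphi,\psi$ on this set with
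\[
h(\xi)=\varphi(\xi)-\varphi(\xi\sigma)+\psi(\xi)-\psi(\xi\tau),
\]
because a function orthogonal to all such expressions is invariant under $\sigma$ and $\tau$, hence constant. Define $\beta$ on Farey edges by $\beta(\xi e)=\frac13(\varphi(\xi)-\varphi(\xi\sigma))$. It is antisymmetric and $\Gamma$-invariant. Add the displayed equalities for $\xi$, $\xi\tau$, $\xi\tau^2$. The terms in $\psi$ cancel and $h(\xi\tau)=h(\xi)$, so $d\lambda(\xi\cT)=d\beta(\xi\cT)$.

Thus $\lambda-\beta$ has sum zero around each Farey triangle. The Farey tessellation grows from $e$ by attaching triangles one at a time along a single edge, each bringing one new vertex, and it reaches every cusp. We can therefore define $u$, vertex by vertex, so that $du=\lambda-\beta$ on all Farey edges.

Now extend $\beta$ to all pairs of cusps by $\beta=\lambda-du$. For $\gamma\in\Gamma$, the cochain $\beta\circ\gamma-\beta$ vanishes on Farey edges. It is also additive along paths, since $d\beta=d\lambda$ is $\Gamma$-invariant. Any two cusps are joined by a path of Farey edges, so $\beta\circ\gamma=\beta$.
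\end{proof}

\begin{cor}\label{invariance}
If $\lambda$ is periodic and $\alpha\in\GL_2^+(\QQ)$, then $\lambda\circ\alpha$ is periodic and $m(\lambda\circ\alpha)=m(\lambda)$.
\end{cor}

\begin{proof}
By the lemma, $d(\lambda\circ\alpha)=m(\lambda)\,d\varepsilon+d(\beta\circ\alpha)$. The cochain $\beta\circ\alpha$ is invariant under the finite index subgroup $\alpha^{-1}\Gamma\alpha\cap\SL_2(\ZZ)$, so its mean is zero.
\end{proof}

\section{The product on modular symbols}

\subsection{Algebraic definition and the mean formula}

We recall what an extended Farey symbol $\cF$ for $\Gamma$ provides (\cite[\S1.2]{BBP}, after Kulkarni \cite{Kulkarni}). It consists of the list $\cV$ of sides of a positively oriented convex polygon whose vertices are cusps, an involution $*$ of $\cV$, and gluing data $\gamma_a\in\Gamma$ for $a\in\cV$. Write $a^-$ for the side $a$ reversed.
\begin{itemize}
\item If $a^*\ne a$, then $a=\gamma_a(a^*)^-$.
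\item If $a^*=a=(r,s)$, then $\gamma_a$ is a rotation of order $\mu=2$ or $3$ about a point $z_a$, and $\gamma_as=r$. When $\mu=3$, the cusps $r$, $t=\gamma_ar$, $s$ are in circular order.
\end{itemize}
The list $\Vt$ is obtained by replacing each side of the second kind with $u_a=(r,z_a)$ and $v_a=(z_a,s)$. One sets $u_a^*=v_a$, $\gamma_{u_a}=\gamma_a$ and $\gamma_{v_a}=\gamma_a^{-1}$. Then
\begin{equation}\label{gluing}
a=\gamma_a(a^*)^-\qquad\text{for all }a\in\Vt,
\end{equation}
and $\Vt$ bounds a fundamental domain $\cD$ for $\Gamma$.

To evaluate symbols on $\Vt$, we replace the point $z_a$ with the barycentre $\frac1\mu\sum_{j=0}^{\mu-1}\{\gamma_a^jr\}$. This is a rational divisor of degree $1$ fixed by $\gamma_a$, so \eqref{gluing} still holds. For divisors $p,q$ of degree $1$ we put $\Phi(p,q)=\Phi(q-p)$, and we define $\lambda(p,q)$ by bilinearity. The resulting values $\Phi(u_a)$ and $\Phi(v_a)$ are those of \cite[\S2.1]{BPR}. For a cocycle $c$ and a modular symbol $\Phi$, put
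\[
\{c,\Phi\}_{\Gamma,\cF}=\frac12\sum_{a\in\Vt}\langle c(\gamma_a^{-1}),\Phi(a)\rangle .
\]
If $c$ is the cocycle of $\Phi_1\in\Hom_\Gamma(\Xi_0,V)$, this is the sum in the introduction.

\begin{lem}\label{area}
One has $\sum_{a\in\Vt}\varepsilon(a)=n(\Gamma)/3$.
\end{lem}

\begin{proof}
If $\cV$ has $N$ sides, exactly one of them is decreasing, so $\sum_{a\in\cV}\varepsilon(a)=N-2$. The convex polygon has area $(N-2)\pi$. Splitting a side with $\mu=2$ changes neither the sum nor the area. For $\mu=3$ we have
\[
\varepsilon(u_a)+\varepsilon(v_a)=\varepsilon(a)+\tfrac13d\varepsilon(r,t,s)=\varepsilon(a)+\tfrac13,
\]
while the polygon gains one third of the ideal triangle $(r,t,s)$, of area $\pi/3$. So the sum equals $\operatorname{area}(\cD)/\pi$.
\end{proof}

\begin{thm}\label{mean}
Let $c$ be a cocycle and $\Phi$ a modular symbol for $\Gamma$. Let $\lambda$ be a cochain such that
\begin{equation}\label{adapted}
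\lambda(r,s)-\lambda(\gamma r,\gamma s)=\langle c(\gamma),\Phi(r,s)\rangle
\qquad(\gamma\in\Gamma,\ r,s\in\PP^1(\QQ)).
\end{equation}
Then $\lambda$ is $\Gamma$-periodic and
\[
\{c,\Phi\}_{\Gamma,\cF}=\tfrac13\,n(\Gamma)\,m(\lambda).
\]
If $f$ is a potential of $c$, then $\lambda_{f,\Phi}(r,s)=\langle f(r,s),\Phi(r,s)\rangle$ satisfies \eqref{adapted}.
\end{thm}

\begin{proof}
The right side of \eqref{adapted} has sum zero around a triangle, so $\lambda$ is $\Gamma$-periodic. By bilinearity, \eqref{adapted} also holds for divisors of degree $1$. With \eqref{gluing} it gives, for $a\in\Vt$,
\[
\lambda(a)+\lambda(a^*)=\lambda(a)-\lambda(\gamma_a^{-1}a)=\langle c(\gamma_a^{-1}),\Phi(a)\rangle .
\]
Hence $\{c,\Phi\}_{\Gamma,\cF}=\sum_{a\in\Vt}\lambda(a)$. Insert the decomposition of Lemma~\ref{key}. The terms in $\beta$ cancel in pairs by \eqref{gluing}. The terms in $du$ cancel because the polygon is closed. By Lemma~\ref{area}, what remains is $m(\lambda)n(\Gamma)/3$.

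For the last assertion, the invariance of $\Phi$ and of the form gives
\[
\lambda_{f,\Phi}(\gamma r,\gamma s)=\langle(f|\gamma)(r,s),\Phi(r,s)\rangle=\langle f(r,s)-c(\gamma),\Phi(r,s)\rangle .\qedhere
\]
\end{proof}

\begin{cor}\label{independence}
The number $\{c,\Phi\}_{\Gamma,\cF}$ is independent of $\cF$ and depends on $c$ only through its class in $H^1(\Gamma,V)$.
\end{cor}

\begin{proof}
A potential $f$ exists by Lemma~\ref{potential}, and $m(\lambda_{f,\Phi})$ does not involve $\cF$. A coboundary $\gamma\mapsto v-v|\gamma$ has the constant potential $v$, and $d\lambda_{v,\Phi}=0$.
\end{proof}

This proves the factorization and property (1), using only the action of $\Gamma$ on $V$ and the $\Gamma$-invariance of the form. We now drop $\cF$ from the notation.

\begin{cor}\label{symmetry}
For modular symbols $\Phi_1$ and $\Phi_2$,
\[
\{\Phi_1,\Phi_2\}_\Gamma=\frac16\sum_{\xi\in\Gb\backslash\PSL_2(\ZZ)}
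\Bigl(\langle\Phi_1(\xi\infty,\xi0),\Phi_2(\xi\infty,\xi1)\rangle
-\langle\Phi_1(\xi\infty,\xi1),\Phi_2(\xi\infty,\xi0)\rangle\Bigr).
\]
So the product is antisymmetric if the form on $V$ is symmetric, and symmetric if that form is antisymmetric. This is property~\textup{(2)}.
\end{cor}

\begin{proof}
Use the potential \eqref{midpoint}. Adding a constant to $f$ does not change $d\lambda_{f,\Phi_2}$, so on a triangle $(r,s,t)$ we may take $o=r$. With $A_i=\Phi_i(r,s)$ and $B_i=\Phi_i(r,t)$,
\[
2\,d\lambda_{f,\Phi_2}(r,s,t)=\langle A_1,A_2\rangle+\langle A_1+B_1,B_2-A_2\rangle-\langle B_1,B_2\rangle
=\langle A_1,B_2\rangle-\langle B_1,A_2\rangle .\qedhere
\]
\end{proof}

\subsection{Comparison with the complex Petersson product}

Take $V=\CC\otimes V_k$. To a modular form $F$ of weight $k$, attach the closed form $\omega_F=F(z)(zx+y)^{k-2}dz$ on $\cH$. It satisfies $\omega_F|\xi=\omega_{F|_k\xi}$ for $\xi\in\SL_2(\ZZ)$.

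The theorem involves the period map of \cite{BPR} only through the following values. If $F$ is modular for $\Gamma$, the cocycle of $\Per(F)$ is by definition the constant
\[
c_F(\gamma)=W-W|\gamma,
\]
where the Eichler integral $W$ is a primitive of $\omega_F$. The choice of primitive will play no role. If $G$ is a cusp form, $\Per(G)$ is the modular symbol $(r,s)\mapsto\int_r^s\omega_G$. The Petersson product is
\[
\langle F,G\rangle_\Gamma=-\frac1{2i}\int_{\Gamma\backslash\cH}F(z)\overline{G(z)}\,\im(z)^{k-2}\,dz\wedge d\bar z .
\]

\begin{proof}[Proof of property \textup{(4)}]
Let $\eta$ be $\omega_G$ or $\overline{\omega_G}$, and let $\Phi(r,s)=\int_r^s\eta$. Integrating along geodesics, put
\[
\lambda(r,s)=\int_r^s\langle W,\eta\rangle .
\]
For $\xi\in\SL_2(\ZZ)$, the pullback of $\langle W,\eta\rangle$ by $\xi$ is $\langle W|\xi,\eta|\xi\rangle$. As $\im z\to\infty$ in a vertical strip, $\eta|\xi$ decays exponentially, while $W|\xi$, being a primitive of $\omega_{F|_k\xi}$, grows at most polynomially. So $\lambda$ is well defined. Stokes' formula also applies to ideal triangles: cut off the vertices by horocycles, whose contributions tend to $0$.

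For $\gamma\in\Gamma$ we have $W|\gamma=W-c_F(\gamma)$ and $\eta|\gamma=\eta$, so $\lambda$ satisfies \eqref{adapted}. Since $\cT$ is the union of three fundamental domains for $\PSL_2(\ZZ)$, Theorem~\ref{mean} and Stokes' formula give
\[
\{c_F,\Phi\}_\Gamma=\frac13\sum_{\xi\in\Gb\backslash\PSL_2(\ZZ)}\int_{\xi\cT}\langle\omega_F\wedge\eta\rangle
=\int_{\Gamma\backslash\cH}\langle\omega_F\wedge\eta\rangle .
\]
For $\eta=\omega_G$ the integrand is zero. For $\eta=\overline{\omega_G}$ it is $F(z)\overline{G(z)}(z-\bar z)^{k-2}dz\wedge d\bar z$, and the integral is $-(2i)^{k-1}\langle F,G\rangle_\Gamma$.
\end{proof}

\subsection{Hecke operators}\label{sec:hecke}

We return to a general $V$. Let $\alpha\in\GL_2^+(\QQ)$, and put $\Gamma'=\Gamma_2\cap\alpha^{-1}\Gamma_1\alpha$ and $\Gamma''=\alpha\Gamma'\alpha^{-1}$. Then
\[
\Gamma_1\alpha\Gamma_2=\bigsqcup_{\xi\in\Gamma'\backslash\Gamma_2}\Gamma_1\alpha\xi,
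\qquad
\Gamma_2\alpha^*\Gamma_1=\bigsqcup_{\zeta\in\Gamma''\backslash\Gamma_1}\Gamma_2\alpha^*\zeta .
\]
On modular symbols, $[\Gamma_1\alpha\Gamma_2]$ acts by $\Phi_1\mapsto\sum_\xi\Phi_1|\alpha\xi$, and similarly for $[\Gamma_2\alpha^*\Gamma_1]$. A cocycle $c$ of $\Gamma_1$ is sent to the cocycle $\gamma\mapsto\sum_\xi c(\gamma_\xi)|\alpha\xi'$ of $\Gamma_2$, where $\alpha\xi\gamma=\gamma_\xi\alpha\xi'$ with $\gamma_\xi\in\Gamma_1$ and $\xi\mapsto\xi'$ a permutation of the representatives.

Both operators act on potentials by $f\mapsto\sum_\xi f|\alpha\xi$, up to a constant. For a cocycle, this is because
\[
\sum_\xi\bigl(f|\alpha\xi-f|\alpha\xi\gamma\bigr)=\sum_\xi(f-f|\gamma_\xi)|\alpha\xi'=\sum_\xi c(\gamma_\xi)|\alpha\xi'.
\]
For a modular symbol, it is because $f|\alpha\xi$ is the function \eqref{midpoint} for $\Phi_1|\alpha\xi$, with base point $(\alpha\xi)^{-1}o$.

\begin{prop}\label{hecke}
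Let $\Phi_1$ be a cocycle or a modular symbol for $\Gamma_1$, let $\Phi_2$ be a modular symbol for $\Gamma_2$, and let $\nu_i$ be the order of $\Gamma_i\cap\{\pm1\}$. Then
\[
\nu_1\{\Phi_1|[\Gamma_1\alpha\Gamma_2],\Phi_2\}_{\Gamma_2}=\nu_2\{\Phi_1,\Phi_2|[\Gamma_2\alpha^*\Gamma_1]\}_{\Gamma_1}.
\]
For $\nu_1=\nu_2$ this is property~\textup{(3)}.
\end{prop}

\begin{proof}
For a potential $f$ and a modular symbol $\Phi$, each for some subgroup of finite index, put $M(f,\Phi)=m(\lambda_{f,\Phi})$. This is bilinear and vanishes for constant $f$. For $g\in\GL_2^+(\QQ)$, the scalar matrix $g^*g$ fixes every cusp, so
\[
\lambda_{f|g,\Phi}(r,s)=\langle f(gr,gs),\Phi(r,s)|g^*\rangle=\lambda_{f,\Phi|g^*}(gr,gs).
\]
Corollary~\ref{invariance} now gives $M(f|g,\Phi)=M(f,\Phi|g^*)$.

Let $f$ be a potential of $\Phi_1$, and put $M_0=M(f|\alpha,\Phi_2)=M(f,\Phi_2|\alpha^*)$. For $\xi\in\Gamma_2$ and $\zeta\in\Gamma_1$ we have $\Phi_2|\xi^{-1}=\Phi_2$, and $f|\zeta^{-1}-f$ is constant. Therefore
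\[
M(f|\alpha\xi,\Phi_2)=M_0,\qquad M(f,\Phi_2|\alpha^*\zeta)=M(f|\zeta^{-1},\Phi_2|\alpha^*)=M_0 .
\]
By Theorem~\ref{mean}, the two sides of the proposition are
\[
\tfrac13\nu_1n(\Gamma_2)[\Gamma_2:\Gamma']\,M_0\qquad\text{and}\qquad\tfrac13\nu_2n(\Gamma_1)[\Gamma_1:\Gamma'']\,M_0 .
\]
As $n(\Gamma_i)=\frac12\nu_i[\SL_2(\ZZ):\Gamma_i]$, it remains to see that $\Gamma'$ and $\Gamma''$ have the same index in $\SL_2(\ZZ)$. This holds because they are conjugate, so that they have the same covolume and the same intersection with $\{\pm1\}$.
\end{proof}

The proof of the theorem is complete.

\begin{rem}
The factors $\nu_i$ cannot be removed. If $k$ is even, $\alpha=1$ and $\Gamma_1=\pm\Gamma_2\ne\Gamma_2$, then the two groups have the same symbols and the same product, but one of the two operators is the identity and the other is multiplication by $2$.
\end{rem}

\subsection{The modular group and Haberland's formula}

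Let $\Gamma=\SL_2(\ZZ)$, $T=\smat{1&1\\0&1}$ and $P_i=\Phi_i(\infty,0)$. Then $\Phi_i(\infty,1)=P_i|T^{-1}$, and Corollary~\ref{symmetry} reads
\[
\{\Phi_1,\Phi_2\}_{\SL_2(\ZZ)}=\tfrac16\langle P_1|(T-T^{-1}),P_2\rangle .
\]
With property (4), this is Haberland's formula \cite{Haberland}, as recovered in \cite[\S2.6]{BPR}. For general $\Gamma$, the sum in Corollary~\ref{symmetry} is, up to normalization, the pairing on period polynomials of \cite[\S3]{PP}. Proposition~\ref{hecke} thus also gives an algebraic proof of the Hecke equivariance of that pairing, for every double coset acting on modular symbols.

\begin{thebibliography}{99}

\bibitem{AS} A.~Ash and G.~Stevens, Modular forms in characteristic $\ell$ and special values of their $L$-functions, \emph{Duke Math. J.} \textbf{53} (1986), 849--868.

\bibitem{BBP} K.~Belabas, D.~Bernardi and B.~Perrin-Riou, Polygones fondamentaux d'une courbe modulaire, arXiv:1809.04030.

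\bibitem{BPR} D.~Bernardi and B.~Perrin-Riou, Symboles modulaires et produit de Petersson, arXiv:2001.02586.

\bibitem{BC} R.~Bruggeman and Y.~Choie, Modular cocycles and cup product, arXiv:1811.10359.

\bibitem{Cohen} H.~Cohen, Haberland's formula and numerical computation of Petersson scalar products, in \emph{ANTS X}, Open Book Series \textbf{1} (2013), 249--270.

\bibitem{DS} F.~Diamond and J.~Shurman, \emph{A first course in modular forms}, Graduate Texts in Mathematics 228, Springer, 2005.

\bibitem{Eichler} M.~Eichler, Eine Verallgemeinerung der Abelschen Integrale, \emph{Math. Z.} \textbf{67} (1957), 267--298.

\bibitem{Haberland} K.~Haberland, Perioden von Modulformen einer Variabler und Gruppencohomologie~I, \emph{Math. Nachr.} \textbf{112} (1983).

\bibitem{Kulkarni} R.~S. Kulkarni, An arithmetic-geometric method in the study of the subgroups of the modular group, \emph{Amer. J. Math.} \textbf{113} (1991), 1053--1133.

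\bibitem{Manin} Yu.~I. Manin, Parabolic points and zeta functions of modular curves, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{36} (1972), 19--66.

\bibitem{NY} W.~D. Neumann and J.~Yang, Bloch invariants of hyperbolic $3$-manifolds, \emph{Duke Math. J.} \textbf{96} (1999), 29--59.

\bibitem{PP} V.~Pa\c{s}ol and A.~A. Popa, Modular forms and period polynomials, \emph{Proc. London Math. Soc.} \textbf{107} (2013); arXiv:1202.5802.

\bibitem{PP2} V.~Pa\c{s}ol and A.~A. Popa, An algebraic property of Hecke operators and two indefinite theta series, arXiv:1207.5766.

\bibitem{Shimura} G.~Shimura, Sur les int\'egrales attach\'ees aux formes automorphes, \emph{J. Math. Soc. Japan} \textbf{11} (1959), 291--311.

\bibitem{Stevens} G.~Stevens, The Eisenstein measure and real quadratic fields, in \emph{Th\'eorie des nombres (Qu\'ebec, 1987)}, de Gruyter, 1989, 887--927.

\end{thebibliography}
\end{document}
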